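\documentclass[11pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\quot}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Homotopy types of dual character varieties]{Local homotopy types of Langlands dual character varieties of free groups}
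\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Character varieties, Langlands duality, localization of spaces, torsion, representations of free groups}
\subjclass[2020]{14M35, 55P60, 55N91}

\begin{document}

\begin{abstract}
Let $\X_rG$ be the $G$-character variety of the free group of rank $r$. Florentino, Nozad and Zamora showed that $\X_rSL_n$ and $\X_rPGL_n$ have the same Serre polynomial. We prove that they become homotopy equivalent once $n$ is inverted. More generally, let $G$ be simple with Langlands dual $G^L$, and let $r\geq2$ ($r\geq3$ in type $A_1$). We prove that the localizations of $\X_rG$ and $\X_rG^L$ at a ring $\Lambda\subset\Q$ are homotopy equivalent if and only if $|Z(G)|/|\pi_1(G)|$ is a unit of $\Lambda$. The same condition decides whether their compactly supported cohomologies over $\Lambda$ agree, and they then agree stratum by stratum. This includes the groups $Sp_{2n}$ and $SO_{2n+1}$, which are not isogenous for $n\geq3$.
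\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group and let $F_r$ be the free group of rank $r\geq1$. The corresponding character variety is the affine quotient
\[
\X_rG=\Hom(F_r,G)\quot G,
\]
which we consider with its classical topology. Topological mirror symmetry \cite{HT} suggests comparing it with $\X_rG^L$, where $G^L$ is the Langlands dual group. For $SL_n$ and $PGL_n$, Lawton and Mu\~noz \cite{LM} found that the Serre polynomials ($E$-polynomials) agree when $n=2,3$. Florentino, Nozad and Zamora \cite{FNZ} proved this for all $n$, and for each stratum of the stratification by polystable type. They also identified the complex cohomology of the two varieties.

These invariants do not see torsion. Here we show that their equality comes from an equivalence of local homotopy types, and we find exactly the primes at which that equivalence holds.

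\begin{thm}\label{thm:A}
Let $n,r\geq1$ and let $q:\X_rSL_n\to\X_rPGL_n$ be the natural map.
\begin{enumerate}
\item[(i)] The map $q$ becomes a homotopy equivalence after inverting $n$.
\item[(ii)] The map $q$, and its restriction to each polystable stratum, induce isomorphisms on $H^*(-;\Z[1/n])$ and on $H_c^*(-;\Z[1/n])$.
\item[(iii)] If $r\geq2$ and $p$ is a prime dividing $n$, the two varieties have different compactly supported Betti numbers over $\F_p$. Unless $n=r=2$, their ordinary Betti numbers over $\F_p$ differ as well.
\end{enumerate}
\end{thm}

Since $q$ is a finite morphism, the isomorphisms in (ii) respect mixed Hodge structures. So (ii) contains \cite[Theorems 1.1 and 1.2]{FNZ}.

To treat other groups, let $\Lambda$ be a subring of $\Q$. A map is a \emph{$\Lambda$-equivalence} if it induces an isomorphism on $H_*(-;\Lambda)$. We write $X\simeq_\Lambda X'$ if $X$ and $X'$ are joined by a chain of such maps. For simply connected spaces, this means that the $\Lambda$-localizations are homotopy equivalent, and $\X_rG$ is simply connected when $G$ is semisimple \cite{BL}.

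Each set $I$ of simple roots defines a stratum $\X_r^IG$ and a closed union of strata $\X_r^{\leq I}G$ (see \S\ref{sub:strata}). When $I$ consists of all simple roots, these are the irreducible locus and the whole variety. We say that $G$ and $G'$ are \emph{$\Lambda$-matched} if their Coxeter diagrams can be identified so that, for all $r$ and $I$,
\begin{gather*}
\X_r^{\leq I}G\simeq_\Lambda\X_r^{\leq I}G',\\
H_c^*(\X_r^{\leq I}G;\Lambda)\cong H_c^*(\X_r^{\leq I}G';\Lambda),\qquad
H_c^*(\X_r^{I}G;\Lambda)\cong H_c^*(\X_r^{I}G';\Lambda),
\end{gather*}
the isomorphisms being of graded modules. A group is called simple if its Lie algebra is. Our main result is the following.

\begin{thm}\label{thm:main}
Let $G$ be a semisimple group which is simple, simply connected or adjoint. Let $r\geq2$, with $r\geq3$ if $G$ has a factor of type $A_1$. For a subring $\Lambda\subset\Q$, the following are equivalent:
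\begin{enumerate}
\item[(a)] $|Z(G)|/|\pi_1(G)|$ is a unit of $\Lambda$;
\item[(b)] $\X_rG\simeq_\Lambda\X_rG^L$;
\item[(c)] $H^*(\X_rG;\Lambda)\cong H^*(\X_rG^L;\Lambda)$ as graded modules;
\item[(d)] $H_c^*(\X_rG;\Lambda)\cong H_c^*(\X_rG^L;\Lambda)$ as graded modules;
\item[(e)] $G$ and $G^L$ are $\Lambda$-matched.
\end{enumerate}
\end{thm}

It rests on a statement valid for all groups.

\begin{thm}\label{thm:all}
Let $G$ be any connected reductive group, and let $f$ be the order of the center of the simply connected cover of $[G,G]$. Then $G$ and $G^L$ are $\Z[1/f]$-matched.
\end{thm}

For instance, $\X_rSp_{2n}$ and $\X_rSO_{2n+1}$ have the same cohomology ring and the same homotopy groups after inverting $2$.

The article is organized as follows. Section \ref{sec:orbit} collects tools for comparing orbit spaces. Section \ref{sec:char} describes the homotopy type of $\X_rG$, and the compactly supported cohomology of its strata, through a finite diagram of compact manifolds. Section \ref{sec:iso} treats isogenies and deduces the three theorems, assuming two results proved afterwards. These are the comparison of $Sp_{2n}$ with $SO_{2n+1}$ in Section \ref{sec:BC}, and the computation of a torsion group in Section \ref{sec:top}.

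\subsection{Relation to earlier work}

Florentino and Lawton \cite{FL} proved that $\X_rG$ deformation retracts onto $K^r/K$, for $K$ a maximal compact subgroup. The argument of \cite{FNZ} combines this with homotopies from the central action to the identity on the reducible strata. We use homotopies of the same kind, but on fixed sets of $p$-toral subgroups, which gives access to torsion. Gonz\'alez-Prieto and Zamora \cite{GZ} extended the stratification to all reductive groups; see also the survey \cite{Za}. The codimension of the singular locus, and low homotopy groups of the smooth locus, are studied by Gu\'erin, Lawton and Ramras \cite{GLR}. Section \ref{sec:top} uses a compact variant of such estimates.

Harris \cite{Ha} proved that $Sp(n)$ and $SO(2n+1)$ have the same homotopy groups away from $2$, and Friedlander \cite{Fr} that their classifying spaces are equivalent away from $2$. These statements do not pass formally to orbit spaces, so we construct an equivariant form of Harris's comparison. The transfer for orbit spaces is due to Oliver \cite{Ol}, in the form given by Lewis, May and McClure \cite{LMM}. The reduction to $p$-toral subgroups follows the method of Jackowski, McClure and Oliver \cite{JMO}.

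Two points are not settled here. First, for semisimple groups outside Theorem \ref{thm:main}, our sufficient condition (Theorem \ref{thm:all}) and our necessary condition (Theorem \ref{thm:top}) need not coincide. Second, the comparison of $Sp_{2n}$ with $SO_{2n+1}$ is not induced by a morphism, and we claim nothing about its effect on Hodge structures, which are the subject of \cite[Conjecture 4.10]{FNZ}.

\section{Orbit spaces and equivariant cohomology}\label{sec:orbit}

In this section $K$ is any compact Lie group. All $K$-spaces have the equivariant homotopy type of $K$-CW complexes. Compact semialgebraic $K$-pairs are finite $K$-CW pairs \cite{PS}. Diagrams of spaces are understood to be homotopy coherent, so a map of diagrams which is an objectwise equivalence can be inverted. We write $Y_+$ for $Y$ with a disjoint base point, and $Y^+$ for the one-point compactification.

\subsection{Stable invariance}

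Let $\cS$ be a conjugation invariant set of tori in $K$. For a $K$-space $Y$, put
\[
Q_\cS Y:=\Big(\bigcup_{S\in\cS}Y^S\Big)\Big/K.
\]
If $Y$ is pointed, the base point is always included. The functor $Q_\cS$ preserves homotopies, mapping cones and homotopy colimits. For a closed subgroup $H\subset K$ and an $H$-space $Y$, we define $Q_\cS Y$ using $H$ and the members of $\cS$ contained in $H$. Then $Q_\cS(K\times_HY)=Q_\cS Y$.

Fix two such sets $\cS'\subset\cS$ and a commutative ring $R$. For pointed $Y$, let
\[
h_K^*(Y):=H^*(Q_\cS Y,Q_{\cS'}Y;R),
\]
so that $h_K^*(K/H_+\wedge Y)=h_H^*(Y)$.

\begin{prop}\label{prop:stable}
The theory $h_K^*$ factors through the genuine $K$-equivariant stable homotopy category, in which representation spheres are invertible. If $N\subset K$ is closed and $\chi(K/N)$ is a unit of $R$, then $h_K^*(Y)\to h_N^*(Y)$ is injective.
\end{prop}

\begin{proof}
A Mackey functor is an additive contravariant functor on the category of orbits $K/H_+$ and stable maps. We use two facts. Bredon cohomology with coefficients in a Mackey functor is represented by a genuine $K$-spectrum \cite{LMM}. The stable maps $K/H_+\to K/H'_+$ are generated by the composites of a transfer $K/H_+\to K/J_+$, where $J\subset H$, with a $K$-map $K/J\to K/H'$ \cite[V.9]{LMS}.

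Borel cohomology in degree zero is a Mackey functor $\underline R$ with constant value $R$. On it, $K$-maps induce the identity, and the transfer above induces multiplication by $\chi(H/J)$. Let $\underline R^\cS(K/H)$ be $0$ if $H$ contains a member of $\cS$, and $R$ otherwise. This is a subfunctor of $\underline R$. Indeed, suppose that $H$ contains some $S\in\cS$ and that $H'$ contains no member of $\cS$. In a generator as above, $J$ is conjugate into $H'$. So the torus $S$ has no fixed point on $H/J$, and $\chi(H/J)=0$.

The Bredon cochains of $Y$ with coefficients in $\underline R^{\cS'}/\underline R^\cS$ are the cellular cochains of the pair $(Q_\cS Y,Q_{\cS'}Y)$. This proves the first assertion. The stable composite $S^0\to K/N_+\to S^0$ of transfer and projection induces an endomorphism of the theory $h_K^*$ which factors through $h_N^*$. On orbits it is multiplication by $\chi(K/N)$, so it is an automorphism when this number is a unit.
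\end{proof}

\subsection{Toral fixed points}

Let $P$ be a compact Lie group whose identity component is a torus. It is \emph{$p$-toral} if $\pi_0P$ is a $p$-group, and we call it \emph{odd toral} if $\pi_0P$ has odd order.

Every compact Lie group $H$ has a $p$-toral subgroup $N$ with $p\nmid\chi(H/N)$. Namely, take a maximal torus $T$, and let $N\subset N_H(T)$ be the preimage of a Sylow $p$-subgroup of $N_H(T)/T$. We call $N$ a \emph{Sylow subgroup} of $H$.

\begin{lem}\label{lem:detect}
Let $Y\to Y'$ be a $K$-map which is a $\Z_{(p)}$-equivalence on $P$-fixed points for every $p$-toral $P\subset K$. Then $Q_\cS Y\to Q_\cS Y'$ is a $\Z_{(p)}$-equivalence.
\end{lem}

\begin{proof}
Take $\cS'=\emptyset$, and $R=\F_p$ or $\Q$. Passing to the mapping cone, it suffices to prove the following for every closed $H\subset K$: if $Z$ is a pointed $H$-space whose $p$-toral fixed sets are $\Z_{(p)}$-acyclic, then $h_H^*(Z)=0$. By the descending chain condition, we may assume this for all proper closed subgroups of $H$.

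If $H$ is not $p$-toral, a Sylow subgroup is proper, and Proposition \ref{prop:stable} gives the claim. Suppose that $H$ is $p$-toral. Then $Z^H$ is acyclic with trivial action, so $h_H^*(Z^H)=0$, and $Z':=Z/Z^H$ again has acyclic $p$-toral fixed sets. Let $E$ be the universal $H$-complex for the family of proper closed subgroups. The projection $E_+\wedge Z'\to Z'$ is an $H$-equivalence. Its source is built from suspensions of the spaces $H/J_+\wedge Z'$ with $J$ proper, and $h_H^*$ vanishes on these by induction. Hence $h_H^*(Z')=0$, and so $h_H^*(Z)=0$.
\end{proof}

Let $\cO$ be the topological category of orbits $K/P$ with $P$ odd toral. Let $\cO_\cS$ be the full subcategory where $P$ contains a member of $\cS$. To a $K$-space $Y$ we attach the diagram
\[
\Phi Y:\cO^{op}\to\text{Spaces},\qquad K/P\mapsto Y^P[1/2].
\]
Here $[1/2]$ denotes localization with respect to $H_*(-;\Z[1/2])$ \cite{Bo}. It is performed on each component, preserves finite products, and tensors the homotopy groups of a nilpotent space with $\Z[1/2]$.

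\begin{cor}\label{cor:odd}
There is a chain of $\Z[1/2]$-equivalences
\[
Q_\cS Y\ \simeq_{\Z[1/2]}\ \hocolim_{\cO_\cS^{op}}\Phi Y,
\]
natural in $Y$ and with respect to inclusions $\cS'\subset\cS$.
\end{cor}

\begin{proof}
Elmendorf's bar construction $\tilde Y:=B(Y^{(-)},\cO,K/-)$ has a natural $K$-map to $Y$ which is an equivalence on odd toral fixed sets \cite{El}. By Lemma \ref{lem:detect} for all odd $p$, the map $Q_\cS\tilde Y\to Q_\cS Y$ is a $\Z[1/2]$-equivalence. The simplices of $\tilde Y$ indexed by $K/P_0\to\dots\to K/P_k$ have stabilizers conjugate to $P_0$. If $P_0$ contains a member of $\cS$, then so does every $P_i$. Therefore $Q_\cS\tilde Y=B(Y^{(-)},\cO_\cS,*)$, which is the homotopy colimit of the spaces $Y^P$ over $\cO_\cS^{op}$. Finally, homotopy colimits preserve $\Z[1/2]$-equivalences.
\end{proof}

\section{Character varieties and their Levi strata}\label{sec:char}

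Let $G$ be connected reductive. Choose a maximal compact subgroup $K$, an invariant inner product on its Lie algebra $\fk$, a maximal torus $T\subset K$, and a set of simple roots $\Delta$. For $I\subset\Delta$, let $S_I\subset T$ be the identity component of $\bigcap_{\alpha\in I}\ker\alpha$, and let $K_I:=Z_K(S_I)$, a connected group.

\subsection{Stratification by Levi type}\label{sub:strata}

The points of $\X_rG$ are the conjugacy classes of polystable representations $\rho$, that is, those with closed orbit. Let $S$ be a maximal torus of the centralizer of $\rho$. Then $\rho$ takes values in the Levi subgroup $Z_G(S)$, whose connected center equals $S$ by maximality. So $S$ is conjugate to the complexification of some $S_I$. We let $\X_r^IG$ be the set of classes for which this holds with a given $I$, and put
\[
\X_r^{\leq I}G:=\bigcup_{J\subset I}\X_r^JG.
\]
The latter consists of the classes whose centralizer contains a conjugate of $S_I$. Two strata coincide if the tori $S_I$ are conjugate, and are disjoint otherwise. For $SL_n$ and $PGL_n$, these are the polystable strata of \cite{FNZ}.

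Let $\cS_I$ be the set of $K$-conjugates of the tori $S_J$ with $J\subset I$. Define $\cS_I'\subset\cS_I$ in the same way, with $J\subsetneq I$.

\subsection{The Kempf--Ness set}

For $x\in K^r$, define $a_x:\fk^r\to\fk$ by $a_x(v)=\sum_i(\Ad_{x_i}v_i-v_i)$, and let
\[
M:=\{(x,v)\in K^r\times\fk^r\mid a_x(v)=0\},
\]
with $K$ acting by conjugation.

\begin{lem}\label{lem:KN}
There is a homeomorphism $M/K\cong\X_rG$, compatible with multiplication by $Z(K)^r$, under which
\[
\X_r^{\leq I}G=Q_{\cS_I}M,\qquad\X_r^IG=Q_{\cS_I}M\setminus Q_{\cS_I'}M.
\]
\end{lem}

\begin{proof}
Embed $G\subset SL_N$ with $K\subset SU(N)$. Let $\mathrm{pr}$ be the orthogonal projection from Hermitian matrices onto $\mathfrak p:=i\fk$. The Kempf--Ness set in $G^r$ is given by $\sum_i\mathrm{pr}(g_ig_i^*-g_i^*g_i)=0$. Its quotient by $K$ is homeomorphic to $\X_rG$, its points are polystable, and their stabilizers in $G$ are the complexifications of their stabilizers in $K$ \cite[\S4]{Sc}.

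Write $g_i=x_ie^{u_i}$ with $x_i\in K$ and $u_i\in\mathfrak p$, and put $v_i=\mathrm{pr}(e^{2u_i})$. The map $u\mapsto\mathrm{pr}(e^{2u})$ is the gradient of $\frac12\tr e^{2u}$. This function is strictly convex, and it grows faster than linearly because $\tr u=0$. Its gradient is therefore a $K$-equivariant homeomorphism of $\mathfrak p\cong\fk$. In the coordinates $(x,v)$, the Kempf--Ness set is $M$. The description of the strata follows from that of the stabilizers, since subtori of $K$ which are conjugate in $G$ are conjugate in $K$.
\end{proof}

\subsection{A model for compactly supported cohomology}

For an $r$-tuple $\bI=(I_1,\dots,I_r)$ of subsets of $\Delta$, consider the compact $K$-manifold
\[
Y_\bI:=\big(K\times_{K_{I_1}}K_{I_1}^{\,r}\big)\times K/K_{I_2}\times\dots\times K/K_{I_r},
\]
where $K_{I_1}$ acts on $K_{I_1}^{\,r}$ by conjugation. Inclusions of subsets make these into a cubical diagram $Y_\bullet$ with last vertex $K^r$. Let $\Cof Y_\bullet$ be its total cofiber, that is, the mapping cone of $\hocolim_{\bI\neq(\Delta,\dots,\Delta)}(Y_\bI)_+\to K^r_+$. Put $z=\dim Z(K)$.

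\begin{prop}\label{prop:cube}
The pointed $K$-spaces $M^+$ and $\Sigma^{rz}\Cof Y_\bullet$ are isomorphic in the $K$-equivariant stable homotopy category.
\end{prop}

\begin{proof}
The first step is the half-space argument familiar from the Fourier--Sato transform. The adjoint of $a_x$ is $a_x^*\xi=(\Ad_{x_i}^{-1}\xi-\xi)_i$. Put
\begin{align*}
D&:=\{(x,\xi)\in K^r\times\fk\mid a_x^*\xi=0\},\\
\Omega&:=\{(x,v,\xi)\in K^r\times\fk^r\times\fk\mid\langle a_xv,\xi\rangle\geq0\}.
\end{align*}
Both $M\times\fk$ and $D\times\fk^r$ are closed invariant semialgebraic subsets of $\Omega$. On the complement of the first we have $a_xv\neq0$. Splitting $\xi$ into its components orthogonal and parallel to $a_xv$ identifies this complement with a product $O\times[0,\infty)$, with trivial action on the second factor. The one-point compactification of such a product is $K$-contractible. The same holds for the complement of $D\times\fk^r$, by splitting $v$ along $a_x^*\xi$. So the inclusions
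\[
M^+\wedge S^{\fk}\longrightarrow\Omega^+\longleftarrow D^+\wedge(S^{\fk})^{\wedge r}
\]
are stable equivalences. Hence $M^+\simeq D^+\wedge(S^\fk)^{\wedge(r-1)}$ stably.

Next we show that
\begin{equation}\label{eq:D}
D^+\simeq\Sigma^z\Cof\big(I\mapsto K\times_{K_I}K_I^{\,r}\big).
\end{equation}
Let $D_1\subset D$ be the subset where $\xi$ is a unit vector of $[\fk,\fk]$. Then $D^+$ is the $z$-fold suspension of the mapping cone of $(D_1)_+\to K^r_+$. Write $\xi=\Ad_k\eta$ with $\eta$ dominant. For $I\subsetneq\Delta$, let $O_I\subset D_1$ be the open set where $\alpha(\eta)\neq0$ for all $\alpha\in\Delta\setminus I$. These sets cover $D_1$ and $O_I\cap O_J=O_{I\cap J}$, so $D_1\simeq\hocolim_IO_I$. On $O_I$ we have $Z_K(\eta)\subset K_I$. Thus there are maps
\[
O_I\to K\times_{K_I}K_I^{\,r},\qquad(x,\xi)\mapsto[k,k^{-1}xk],
\]
compatible with inclusions and with the projections to $K^r$. Fix a dominant unit vector $\eta_I\in[\fk,\fk]$ with centralizer $K_I$, and slide $\eta$ along the spherical segment towards $\eta_I$, keeping $x$ and $k$ fixed. The centralizer of $\eta$ does not shrink along the way. So this is a $K$-deformation retraction of $O_I$ onto $\{\eta=\eta_I\}\cong K\times_{K_I}K_I^{\,r}$, and the maps above are $K$-equivalences. This proves \eqref{eq:D}.

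The same argument without the variables $x$ gives the well-known decomposition $S^\fk\simeq\Sigma^z\Cof(I\mapsto K/K_I)$. The smash product of total cofibers is the total cofiber of the product cube, and the result follows.
\end{proof}

\begin{cor}\label{cor:model}
The space $\X_r^{\leq I}G$ is homotopy equivalent to $Q_{\cS_I}(K^r)$. Moreover,
\[
H_c^*(\X_r^IG;R)\cong h_K^{*-rz}(\Cof Y_\bullet)\qquad\text{for }(\cS,\cS')=(\cS_I,\cS_I'),
\]
and the same formula with $(\cS,\cS')=(\cS_I,\emptyset)$ computes $H_c^*(\X_r^{\leq I}G;R)$.
\end{cor}

\begin{proof}
Scaling $v$ to zero is a $K$-deformation retraction of $M$ onto $K^r$. This gives the first claim, which for $I=\Delta$ is the theorem of \cite{FL}. By Lemma \ref{lem:KN}, the compactly supported groups equal $h_K^*(M^+)$. Now apply Propositions \ref{prop:stable} and \ref{prop:cube}.
\end{proof}

\section{The isogenous case}\label{sec:iso}

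\subsection{Quotients by finite central subgroups}

\begin{thm}\label{thm:isogeny}
Let $C\subset G$ be a finite central subgroup whose order is a unit of $\Lambda$. Then $G$ and $G/C$ are $\Lambda$-matched, and all the comparisons are induced by the natural map $\X_rG\to\X_r(G/C)$.
\end{thm}

\begin{proof}
We have $C\subset K$ and $\X_r(G/C)=(\X_rG)/C^r$, and the strata correspond. The group $C^r$ acts freely on $M$, $\Omega$, $D$, $O_I$ and $Y_\bI$, by multiplication on $x$. This action commutes with $K$ and with all the maps of Section \ref{sec:char}. Dividing by it gives the corresponding spaces for $K/C$, so Corollary \ref{cor:model} is compatible with the natural map. By Lemma \ref{lem:detect}, it now suffices to show that
\[
Y_\bI^P\longrightarrow(Y_\bI/C^r)^P
\]
is a $\Z_{(p)}$-equivalence, for every prime $p\nmid|C|$ and every $p$-toral $P\subset K$.

A point of $Y_\bI$ over a $P$-fixed point defines a continuous homomorphism $P\to C^r$, which must be trivial. Hence $(Y_\bI/C^r)^P=Y_\bI^P/C^r$. The space $Y_\bI^P$ is a fiber bundle over each component of $(\prod_jK/K_{I_j})^P$. Its fibers have the form $Z_L(P)^r$, where $L$ is a conjugate of $K_{I_1}$ containing $P$, and $C^r$ acts on them by translation.

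We claim that $C$ lies in the identity component of $Z_L(P)$. Let $N$ be a Sylow subgroup of $L$, with identity component $T_L$. Since $\chi((L/N)^P)\equiv\chi(L/N)\not\equiv0\pmod p$, we may choose $N$ to contain $P$. The norm map
\[
T_L\to T_L,\qquad t\mapsto\prod_{w\in N/T_L}w(t),
\]
has connected image, contained in $Z_L(N)\subset Z_L(P)$. On $C\subset T_L$ it raises elements to the power $|N/T_L|$, which is prime to $|C|$. So the image contains $C$, as claimed.

Therefore $C^r$ acts trivially on the homology of $Z_L(P)^r$. As $p\nmid|C|$, the map $Z_L(P)^r\to Z_L(P)^r/C^r$ is a $\Z_{(p)}$-equivalence. The Serre spectral sequence gives the same conclusion for the total spaces.
\end{proof}

\subsection{Proof of the main theorems}

We need two more results, proved in Sections \ref{sec:BC} and \ref{sec:top} respectively.

\begin{thm}\label{thm:BC}
The groups $Sp_{2n}$ and $SO_{2n+1}$ are $\Z[1/2]$-matched.
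\end{thm}

\begin{thm}\label{thm:top}
Let $G$ be semisimple and $r\geq2$, with $r\geq3$ if $G$ has a factor of type $A_1$. Put $d=(r-1)\dim G$. Then, for every commutative ring $R$,
\[
H^{d-1}(\X_rG;R)\cong H_c^{2d-1}(\X_rG;R)\cong\pi_1(G)^r\otimes R.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Being $\Lambda$-matched is an equivalence relation, and it persists when $\Lambda$ is enlarged. It is compatible with products by the K\"unneth formula, since the strata for $G_1\times G_2$ are products of strata.

The isogeny $G\to G_{ad}\times G/[G,G]$ has kernel $Z([G,G])$, whose order divides $f$. The group $G^L$ has the same $f$, and a central torus of the same dimension. By Theorem \ref{thm:isogeny}, it remains to compare $G_{ad}$ with $(G^L)_{ad}$. These have isomorphic simple factors, except that $SO_{2n+1}$ and $PSp_{2n}$ are interchanged. If such a factor occurs then $f$ is even, and Theorems \ref{thm:isogeny} and \ref{thm:BC} apply.
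\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (e) implies (b) and (d), and (b) implies (c). By Theorem \ref{thm:top}, each of (c) and (d) gives $\pi_1(G)^r\otimes\Lambda\cong\pi_1(G^L)^r\otimes\Lambda$. Since $|\pi_1(G^L)|=|Z(G)|$, this implies (a).

Assume (a), and recall that $f=|Z(G)|\,|\pi_1(G)|$. If $G$ is simply connected or adjoint, then $f$ is a unit of $\Lambda$, and (e) follows from Theorem \ref{thm:all}. The remaining simple groups have type $A$ or $D$. In type $D$, they are the groups $SO_{2n}$ and the half-spin groups, and each is isomorphic to its dual. In type $A$, we have $G=SL_n/\mu_a$ and $G^L=SL_n/\mu_b$ with $ab=n$. Let $g=\gcd(a,b)$. Since $b/a$ is a unit of $\Lambda$, so are the coprime integers $a/g$ and $b/g$. By Theorem \ref{thm:isogeny}, both groups are $\Lambda$-matched with $SL_n/\mu_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
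Part (iii) follows from Theorem \ref{thm:top} and, for $n=r=2$, from Example \ref{ex}(1). Theorem \ref{thm:isogeny} gives (i), and all of (ii) except the ordinary cohomology of the strata.

A stratum of $\X_rSL_n$ has the form $X/F$. Here $X$ is the irreducible stratum of $\X_rL$ for a block diagonal subgroup $L\subset SL_n$, and $F$ is the finite group permuting blocks of equal size \cite[\S4.3]{FNZ}. By Schur's lemma, $X$ is a complex manifold. Theorem \ref{thm:isogeny} for $L\to L/\mu_n$ shows that $A:=\mu_n^r$ acts trivially on $H_c^*(X;\Z[1/n])$. By Poincar\'e duality it acts trivially on $H_*(X;\Z[1/n])$. So the mapping cone of $X\to X/A$ is a finite-dimensional $F$-complex which is acyclic over $\Q$, and over $\F_p$ for $p\nmid n$. By Smith theory and the transfer \cite[Chapter III]{Br}, its quotient by $F$ has the same property. Thus $X/F\to X/(A\times F)$ is a $\Z[1/n]$-equivalence.
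\end{proof}

\section{The symplectic and orthogonal case}\label{sec:BC}

We now prove Theorem \ref{thm:BC}, by inducing both cubes $Y_\bullet$ up to one unitary group and comparing their odd toral fixed points.

Let $V=\C^n\oplus\C^n\oplus\C$, and let $U$ be its unitary group. Let $\cJ$ be the space of antiunitary operators on $V$, with $U$ acting by conjugation. Consider the two elements
\[
J(u,v,w)=(\bar v,\bar u,\bar w),\qquad J'(u,v,w)=(-\bar v,\bar u,\bar w).
\]
The identity components of their stabilizers are $K=SO(2n+1)$ and $K'=Sp(n)$. These groups share the maximal torus $T=\{(t,\bar t,1)\mid t\in U(1)^n\}$. Their standard simple roots are proportional, so they define the same tori $S_I$.

We will use the following observation. The orbit space of a smooth free action of a compact connected group $H$ on a connected Lie group $\Gamma$ is nilpotent, with abelian fundamental group. Indeed, in the homotopy sequence of $\Gamma\to\Gamma/H\to BH$, the group $\pi_1\Gamma$ maps onto $\pi_1(\Gamma/H)$ and acts trivially on $\pi_*\Gamma$ and $\pi_*BH$.

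\subsection{Odd toral subgroups}

\begin{lem}\label{lem:reps}
Let $P\subset U$ be odd toral, and let $H$ be $K$ or $K'$. Then $P$ is conjugate into $H$ if and only if the $P$-module $V$ is self-dual. Two homomorphisms $P\to H$ which are conjugate in $U$ are conjugate in $H$, and their centralizers in $H$ are connected.
\end{lem}

\begin{proof}
First, a self-dual irreducible representation of $P$ is trivial. Indeed, its weights on the identity component form one orbit of $\pi_0P$, so a weight $\lambda$ satisfies $g\lambda=-\lambda$ for some $g$ of odd order. Hence $\lambda=0$, and the representation factors through $\pi_0P$. By Burnside's theorem, a group of odd order has no nontrivial self-dual irreducible representation.

Therefore, if $V$ is self-dual, it has the form
\begin{equation}\label{eq:blocks}
V=\C^{2m+1}\oplus\bigoplus_{\{\chi,\bar\chi\}}(\chi\oplus\bar\chi)^{k_\chi},
\end{equation}
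where $P$ acts trivially on the first summand and $\chi\not\cong\bar\chi$. This is the complexification of an orientable real representation. It is also the sum of a trivial line and a quaternionic representation. So $P$ is conjugate into both $K$ and $K'$. The converse is clear.

Real and quaternionic representations are determined by their complex characters, and $O(2n+1)=K\times\{\pm1\}$. This gives the conjugacy statement. The centralizers in $K$ and $K'$ are $SO(2m+1)\times\prod U(k_\chi)$ and $Sp(m)\times\prod U(k_\chi)$.
\end{proof}

\subsection{An equivariant form of Harris's comparison}

Let $K$ act on itself by conjugation, and consider the $U$-maps
\begin{equation}\label{eq:zigzag}
U/K'\xrightarrow{\ a\ }\cJ\xleftarrow{\ b\ }U\times_KK\xrightarrow{\ c\ }U/K,
\end{equation}
given by $a(gK')=gJ'g^{-1}$, $b[g,k]=gkJg^{-1}$ and $c[g,k]=gK$. The functor $\Phi$ of Section \ref{sec:orbit} is now taken for the group $U$.

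\begin{prop}\label{prop:harris}
The maps $\Phi b$ and $\Phi c\circ(\Phi b)^{-1}\circ\Phi a$ are equivalences.
\end{prop}

\begin{proof}
Fix an odd toral subgroup $P\subset U$. If $V$ is not self-dual as a $P$-module, all four fixed sets are empty. Otherwise we may assume that $P\subset K$. In the notation of \eqref{eq:blocks}, put
\[
\Gamma:=Z_U(P)=U(2m+1)\times\prod\big(U(k_\chi)\times U(k_\chi)\big).
\]
By Lemma \ref{lem:reps}, the four fixed sets are
\[
\Gamma/H',\qquad\Gamma J,\qquad\Gamma\times_HH,\qquad\Gamma/H,
\]
where $H=Z_K(P)$ and $H'$ is the centralizer of $P$ in a conjugate of $K'$ containing $P$. All four are connected and nilpotent.

Put $\pi=\pi_*(\Gamma)\otimes\Z[1/2]$. Each element of the connected space $\Gamma J$ acts on $\Gamma$ by conjugation, and all of them induce the same involution $\sigma$ of $\pi$. Let $\pi=\pi^+\oplus\pi^-$ be its eigenspace decomposition. We claim that, after inverting $2$, both $\pi_*H$ and $\pi_*H'$ map isomorphically onto $\pi^+$.

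This can be checked on each factor of $\Gamma$. On $U(k_\chi)\times U(k_\chi)$, the involution interchanges the two groups and the stabilizer is the graph of this interchange, so the claim holds. For the first factor we use Harris's theorem \cite{Ha}: for the symmetric pairs $(SU(2m+1),SO(2m+1))$ and $(SU(2m),Sp(m))$, the map $g\mapsto g\sigma(g)^{-1}$ from the symmetric space to the group splits the homotopy sequence after inverting $2$. Since $\sigma$ inverts each element $g\sigma(g)^{-1}$, this splitting is the eigenspace decomposition. So the homotopy groups of the subgroup are the invariants of $\sigma$. The invariants do not change on passing from the special unitary to the unitary group, or from $U(2m)$ to $U(2m+1)$. Indeed, the quotients are $S^1$ and $S^{4m+1}$, on which $\sigma$ has degree $-1$. An odd sphere is an H-space away from $2$, so $\sigma$ acts by $-1$ on its localized homotopy groups. The claim follows.

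Thus the localized homotopy groups of $\Gamma/H$ and of $\Gamma/H'$ are identified with $\pi^-$, and those of $\Gamma J$ with $\pi$. For $J_0\in\Gamma J$, the orbit map
\[
g\mapsto gJ_0g^{-1}=g\,(J_0g^{-1}J_0^{-1})\,J_0
\]
induces $1-\sigma$ on $\pi$. So $a_*$ is multiplication by $2$ from $\pi^-$ onto $\pi^-\subset\pi$. The bundle $\Gamma\times_HH\to\Gamma/H$ has the identity section, which identifies the localized homotopy groups of its total space with $\pi^-\oplus\pi^+$. In these terms $b_*=2\oplus1$, and $c_*$ is the first projection. Hence $b_*$ and $c_*b_*^{-1}a_*$ are isomorphisms.
\end{proof}

Let $U_I:=Z_U(S_I)$. For any $U$-space $Z$, put
\[
Z_I:=U\times_{U_I}Z^{S_I}.
\]
This is functorial in $Z$ and in $I$, and $Z_\Delta=Z$. If $H$ is $K$ or $K'$, Lemma \ref{lem:reps} gives $(U/H)^{S_I}=U_I/H_I$, so that $(U/H)_I=U/H_I$.

\begin{cor}\label{cor:levi}
Proposition \ref{prop:harris} remains true after applying $Z\mapsto Z_I$ to \eqref{eq:zigzag}. All components of the resulting odd toral fixed sets are nilpotent.
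\end{cor}

\begin{proof}
The four spaces $Z_I^P$ lie over $(U/U_I)^P$, whose components are orbits of $\Gamma=Z_U(P)$. After conjugating $P$, we may consider the component of the identity coset. Then $P$ commutes with $S_I$, so $P':=PS_I$ is odd toral. With $\Gamma'=Z_U(P')$, the part of $Z_I^P$ over this component is the bundle $\Gamma\times_{\Gamma'}Z^{P'}\to\Gamma/\Gamma'$. By the description of $Z^{P'}$ in the previous proof, these four spaces are either all empty, or all quotients of connected Lie groups by free actions of compact connected groups. Apply Proposition \ref{prop:harris} at $P'$ and the five lemma.
\end{proof}

\subsection{Comparison of the cubes}

\begin{proof}[Proof of Theorem \ref{thm:BC}]
For a $U$-space $Z$, write $z\mapsto\bar z$ for the maps $Z_I\to Z$. Let $U$ act on $U^r$ by conjugation. Consider the diagram of $U$-spaces
\begin{equation}\label{eq:cospan}
U^r\times\prod_{j=1}^rZ_{I_j}\xrightarrow{\ \alpha\ }(Z_{I_1})^{r+1}\times Z^{r-1}\xleftarrow{\ \beta\ }Z_{I_1},
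\end{equation}
where
\begin{align*}
\alpha(g_1,\dots,g_r;z_1,\dots,z_r)&=(z_1,g_1z_1,\dots,g_rz_1;\bar z_2,\dots,\bar z_r),\\
\beta(z)&=(z,\dots,z;\bar z,\dots,\bar z).
\end{align*}
It is strictly functorial in $Z$ and in $\bI$. Apply this construction to \eqref{eq:zigzag}, and then apply $\Phi$. Since $\Phi$ preserves products, Corollary \ref{cor:levi} shows that $b$, and then $cb^{-1}a$, induce equivalences on each of the three terms. We obtain an equivalence, natural in $\bI$, between the images under $\Phi$ of the diagrams \eqref{eq:cospan} for $Z=U/K'$ and for $Z=U/K$. Their homotopy pullbacks are therefore equivalent.

We identify these homotopy pullbacks. Let $Z=U/H$, where $H$ is $K$ or $K'$, and let $Y_\bullet(H)$ be the cube of Section \ref{sec:char} for $H$. The strict pullback of \eqref{eq:cospan} is defined by $g_iz_1=z_1$ and $\bar z_j=\bar z_1$ for all $i,j$. Hence it equals $U\times_HY_\bI(H)$.

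Let $P$ be odd toral and $\Gamma=Z_U(P)$. A component of the $P$-fixed set of the source of $\alpha$ has the form $\Gamma^r\times\prod_j\Gamma/H_j$, where $H_j$ is the stabilizer of $z_j$ in $\Gamma$. Let $\bar H_j$ be the stabilizer of $\bar z_j$ in $\Gamma$. Both $H_j$ and $\bar H_j$ are centralizers of odd toral subgroups in a conjugate of $H$, so they are connected by Lemma \ref{lem:reps}. On this component, $\alpha$ is a fiber bundle onto a component of the fixed set of the target, with connected fiber
\[
H_1^{\,r}\times\prod_{j\geq2}\bar H_j/H_j.
\]
Thus $(U\times_HY_\bI(H))^P$ is a disjoint union of connected homotopy pullbacks of connected nilpotent spaces, one for each compatible choice of components. Localization preserves such pullbacks \cite[\S6.2]{MP}. So the homotopy pullback of $\Phi$ applied to \eqref{eq:cospan} is $\Phi(U\times_HY_\bI(H))$, and we have an equivalence of cubes
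\[
\Phi\big(U\times_{K'}Y_\bullet(K')\big)\simeq\Phi\big(U\times_KY_\bullet(K)\big).
\]

Finally, fix $I$, and let $\cS$ and $\cS'$ consist of the $U$-conjugates of the members of $\cS_I$ and $\cS_I'$. By Lemma \ref{lem:reps}, a $U$-conjugate of a subtorus of $T$ which lies in $H$ is an $H$-conjugate of it. Therefore
\[
Q_\cS\big(U\times_HY_\bI(H)\big)=Q_{\cS_I}Y_\bI(H),
\]
and likewise for $\cS'$. By Corollary \ref{cor:odd}, the maps of cubes $Q_{\cS_I'}Y_\bullet(H)\to Q_{\cS_I}Y_\bullet(H)$, for $H=K$ and $H=K'$, are joined by a chain of objectwise $\Z[1/2]$-equivalences. Corollary \ref{cor:model} now gives the theorem: the last vertex of the cube gives the homotopy types, and the total cofibers give the compactly supported cohomology.
\end{proof}

\section{Explicit computations of torsion}\label{sec:top}

It remains to compute the cohomology just below the top degree. We do so by removing the singular orbits and applying Poincar\'e duality.

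\begin{proof}[Proof of Theorem \ref{thm:top}]
Let $c$ be the least codimension in $\fk$ of the centralizer of a noncentral element $s\in T$. It is the number of roots $\alpha$ with $\alpha(s)\neq1$, so it is even and positive. If the only such roots are $\pm\alpha$, then the reflection in any other root preserves $\{\pm\alpha\}$. In that case $\alpha$ is orthogonal to all other roots, and $G$ has a factor of type $A_1$. Our hypothesis therefore gives
\[
(r-1)c\geq4.
\]

Let $\bar K=K/Z(K)$, and let $x\in K^r$ have stabilizer $H\neq1$ in $\bar K$. The tangent space at $x$ is $\fk^r$ as an $H$-module, so the slice representation is $N\cong\fk^{r-1}\oplus\fh$. Put
\[
\kappa=\dim\fk-\dim\fk^H\geq c,\qquad e=\dim\fh^H.
\]
The orbit type submanifold through $x$ has codimension $\dim N-\dim N^H\geq(r-1)\kappa\geq4$ in $K^r$. Hence the open set $X^\circ\subset K^r$ where $\bar K$ acts freely is dense and connected, and $\pi_1X^\circ=\pi_1(K)^r$.

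The image of that submanifold in $K^r/K$ has dimension $\dim N^H$, so its codimension is $(r-1)\kappa-e$. If $e=0$, this is at least $4$. If $e\geq1$, then $\fh^H$ is an abelian subalgebra of dimension $e$ which commutes with $\fk^H$. Cut it down to a line by $e-1$ successive root hyperplanes. Each step raises the dimension of its centralizer by at least $2$, so $\kappa\geq c+2(e-1)$. It follows that
\[
(r-1)\kappa-e\geq4+2(e-1)-e\geq3.
\]

Thus $B:=X^\circ/\bar K$ is a $d$-manifold whose complement in the compact space $K^r/K$ has dimension at most $d-3$. It is orientable, because $X^\circ$ is orientable and $\bar K$ is connected. Hence
\[
H^{d-1}(\X_rG;R)\cong H^{d-1}(K^r/K;R)\cong H_c^{d-1}(B;R)\cong H_1(B;R).
\]
An orbit map $\bar K\to K^r$ is null-homotopic, since $K^r$ is connected and has a fixed point. So the homotopy sequence of $X^\circ\to B$ gives $\pi_1B=\pi_1(K)^r=\pi_1(G)^r$. This proves the formula for ordinary cohomology.

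For compact supports, consider the projection $\X_rG=M/K\to K^r/K$. The space $\ker a_x$ is the normal space to the orbit of $x$. So the fiber over the class of $x$ is $N/H$, which is a local model of $K^r/K$ and has dimension $d$. The part of $\X_rG$ over $B$ is the tangent bundle $TB$, and the rest has dimension at most $2d-3$. Therefore
\[
H_c^{2d-1}(\X_rG;R)\cong H_c^{2d-1}(TB;R)\cong H_1(B;R).\qedhere
\]
\end{proof}

\begin{example}\label{ex}
(1) The traces of $A$, $B$ and $AB$ identify $\X_2SL_2$ with $\C^3$, and $\X_2PGL_2$ is its quotient by the group $(\Z/2)^2$ of even sign changes. Both spaces are contractible, which explains the exception in Theorem \ref{thm:main}. The action is free on the simply connected complement of the three axes. Duality then gives $H_c^5(\X_2PGL_2;R)\cong(\Z/2)^2\otimes R$, whereas $H_c^5(\C^3;R)=0$.

(2) By \cite{FL}, $\X_2SL_3$ is homotopy equivalent to $S^8$. So $\X_2PGL_3$ is an $8$-sphere away from $3$, while $H^7(\X_2PGL_3;\Z)\cong(\Z/3)^2$.

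(3) Let $n,r\geq2$ and $d=(r-1)n(2n+1)$. The varieties $\X_rSp_{2n}$ and $\X_rSO_{2n+1}$ are homotopy equivalent away from $2$. Their integral cohomology groups in degree $d-1$ are $0$ and $(\Z/2)^r$.

(4) For the dual groups $SL_{12}/\mu_2$ and $SL_{12}/\mu_6$, with $r\geq2$, it is necessary and sufficient to invert $3$. The two varieties are equivalent at the prime $2$, although both have $2$-torsion in their cohomology.

(5) Condition (a) of Theorem \ref{thm:main} is not sufficient for arbitrary semisimple groups. For $G=SL_4\times PGL_2\times PGL_2$ it holds with $\Lambda=\Z$. However, $\pi_1(G)=(\Z/2)^2$ and $\pi_1(G^L)=\Z/4$, so the integral cohomology groups differ for $r\geq3$.
\end{example}

\end{document}
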